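\documentclass[reqno,12pt,oneside]{amsart}
\usepackage{amssymb,amsthm,amsfonts,amsmath}
\usepackage[top=3cm,bottom=2.5cm,left=2.5cm,right=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mtheorem}{Main Theorem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\title[]{Quasiconformal straightening of smooth unimodal maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that the asymptotically holomorphic extension of a $C^\infty$ unimodal map can be chosen so that all of its iterates have uniformly bounded dilatation near the dynamical interval. The extension is then quasiconformally conjugate to a holomorphic map. This holds for maps with only repelling cycles under a H\"older stability condition, which is satisfied by all Collet-Eckmann maps and by all infinitely renormalizable maps of bounded type. In the latter case, the deep renormalizations are smooth polynomial-like maps which are hybrid equivalent to polynomials.
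\end{abstract}
\maketitle

\section{Introduction}

Much of holomorphic dynamics rests on the Measurable Riemann Mapping Theorem (MRMT). It gives the absence of wandering domains \cite{Su1} and the straightening of polynomial-like maps \cite{DH}, and through them it underlies the renormalization theory of real analytic unimodal maps \cite{Su2,McM2,AL}. It applies because a conformal structure can be pulled back any number of times without increasing its dilatation.

A smooth interval map has in general no holomorphic extension. It does have \emph{asymptotically holomorphic} ones, whose dilatation vanishes to high order on the real line. These have been used to prove decay of geometry \cite{GSS2}, complex bounds \cite{CvST} and rigidity \cite{GdM,CvS}. In such arguments one follows a finite piece of an orbit, along which the accumulated dilatation is under control. Other results on smooth maps are deduced from the analytic case by functional analysis \cite{dFdMP}.

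The global dynamics of these extensions was first studied by Clark, de Faria and van Strien \cite{CdFvS}. They start from any asymptotically holomorphic extension of a $C^{3+\alpha}$ infinitely renormalizable map of bounded type, and prove that its deep renormalizations are \emph{topologically} conjugate to polynomials. They also explain why one cannot ask for a quasiconformal conjugacy. The extension has non-real cycles arbitrarily close to the real line, and its derivative along such a cycle is in general not conformal. The dilatation of the iterates is therefore unbounded, and the MRMT is not available. They leave open the absence of invariant line fields and the existence of a deformation theory based on the MRMT.

Our purpose is to remove this obstruction. The extension of a smooth map is far from unique, and we show that it can be adapted to the dynamics. Call $f$ \emph{H\"older stable} if $|J|\le C|f^n(J)|^\beta$ for all intervals $J$ and all $n\ge0$, with constants $C,\beta>0$. Every infinitely renormalizable map of bounded type with only repelling cycles has this property. So does every map with only repelling cycles whose derivatives at the critical value tend to infinity (Proposition \ref{examples}). We write $\mu_F=\bar\partial F/\partial F$.

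\begin{mtheorem}
Let $f:I\to I$ be a H\"older stable $C^\infty$ unimodal map whose critical point has even order $d$ and whose periodic points are all hyperbolic repelling. Then $f$ has a real-symmetric $C^\infty$ extension $F$ to a complex neighborhood $\Omega$ of $I$ with the following properties.
\begin{enumerate}
\item For each $k$ there is $C_k$ such that, whenever $z,F(z),\dots,F^{m-1}(z)\in\Omega$,
\[
|\mu_F(z)|\le C_k\min\{|\im z|,\,1/m\}^k .
\]
In particular $\bar\partial F=0$ on $\mathcal K_F=\{z: F^j(z)\in\Omega \text{ for all } j\ge0\}$.
\item The iterates of $F:\Omega\to\C$ are uniformly quasiregular.
\item There is a real-symmetric quasiconformal homeomorphism $H$ of $\C$, with $\bar\partial H=0$ almost everywhere on $\mathcal K_F$, such that $H\circ F\circ H^{-1}$ is holomorphic.
\item If $f$ is infinitely renormalizable, then each sufficiently deep renormalization of $f$ extends to an asymptotically holomorphic polynomial-like map $F^{q_n}:U_n\to V_n$ which is hybrid equivalent to a real polynomial $z^d+c$.
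\end{enumerate}
\end{mtheorem}

For these renormalizations, the conclusions of \cite{CdFvS} are inherited directly from polynomials, and so is the absence of invariant line fields (Corollary \ref{julia}). The MRMT can also be used to deform smooth maps through smooth maps (Corollary \ref{deform}). Moreover, $F$ is uniformly asymptotically conformal, a property introduced by Gardiner and Sullivan \cite{GaSu} for circle maps; see \eqref{uac}. For a smooth expanding circle map this is easy to arrange, because every orbit off the circle moves away from it. In our case $\mathcal K_F$ contains non-real branches attached at all preimages of the critical point.

The theorem has limitations. It concerns one extension, as it must. It requires $C^\infty$ smoothness, whereas \cite{CdFvS} needs only $C^{3+\alpha}$. It also falls short of all combinatorics, since H\"older stability can fail in the presence of extremely long saddle-node cascades. We expect the conclusion to hold for those maps, and for multimodal maps, but we do not prove this.

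\subsection{Object of study}
By a \emph{unimodal map} we mean a $C^\infty$ map $f:I\to I$ of a compact interval, with $f(\partial I)\subset\partial I$ and with a single critical point, which is interior and of even order $d\ge2$. All periodic points are assumed to be hyperbolic repelling. For an infinitely renormalizable map this can always be achieved by renormalizing finitely many times \cite{dMvS}.

A real-symmetric quasiregular map $F$ is \emph{asymptotically holomorphic of order $r$} if $|\mu_F(z)|=O(|\im z|^{r-1})$. Following \cite{CdFvS}, an \emph{asymptotically holomorphic polynomial-like map}, or AHPL-map, is a $C^r$ map $G:U\to V$ of this kind, $r\ge3$, between symmetric Jordan domains $U\Subset V$, which is a branched covering of degree $d$ with a single, real, critical point. A \emph{hybrid equivalence} is a quasiconformal conjugacy between neighborhoods of the filled Julia sets whose $\bar\partial$-derivative vanishes almost everywhere on the filled Julia set.

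\subsection{Summary}
The plan is to place all the dilatation of $F$ on points which escape quickly. This is the usual principle of quasiconformal surgery \cite{Shi}, with two difficulties. The values of $F$ on the real line are prescribed, and the escaping set depends on $F$.

In \S\ref{sec:real} we collect some consequences of the real bounds. In \S\ref{sec:hyp} we study the expansion of the hyperbolic metric of $\C\setminus\R$ by asymptotically holomorphic maps, which is the main idea of \cite{CdFvS}. In \S\ref{sec:holes} we prove that, for every extension, every disk of radius $\rho$ contains a disk of radius $\rho^C$ which escapes in at most $\rho^{-C}$ steps. Some loss of this kind is unavoidable: Collet-Eckmann Julia sets are mean porous \cite{PR}, but Feigenbaum Julia sets become dense when magnified at the critical point \cite{McM2}. In \S\ref{sec:series} we represent the given real map by a series of simple fractions with poles in these disks, in the spirit of Wolff \cite{Wo}, and smooth out the poles. A fixed point theorem then makes the disks escape for the very map they help to define. The Main Theorem and its corollaries are deduced in \S\ref{sec:final}.

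\section{Consequences of the real bounds}\label{sec:real}

\subsection{Normal form}
By a theorem of Graczyk, Sands and \'Swi\k{a}tek \cite{GSS1}, a $C^3$ unimodal map with a non-flat critical point and only hyperbolic repelling periodic points is real-analytically conjugate to a map with negative Schwarzian derivative. Such a conjugacy does not affect the Main Theorem, so we assume $Sf<0$. We use the real Koebe principle \cite[Ch.~IV]{dMvS} freely. An interval $J$ is \emph{$\xi$-well inside} $J'$ if both components of $J'\setminus J$ have length at least $\xi|J|$.

After an affine change of coordinates, $I\subset(-1,1)$, the critical point is a minimum at $0$, and
\[
f=v+\psi^d ,
\]
where $\psi$ is an increasing $C^\infty$ diffeomorphism with $\psi(0)=0$. Extend $\psi$ to a smooth $2\pi$-periodic function. Let $T_t$ be the component of $\{|\psi|\le t\}$ containing $0$. Then $I=T_b$ for some $b$, and the right endpoint of $I$ is a repelling fixed point. Fix $b<b'<b''$ so close to $b$ that $T_{b''}\subset(-1,1)$, that $\psi'>0$ and $Sf<0$ on $T_{b''}$, and that $f'>1$ on the closure of the right component of $T_{b''}\setminus I$.

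Points of $T_{b''}\setminus I$ move away from $I$ geometrically. So H\"older stability extends to the larger interval:
\begin{equation}\label{HS}
|W|\le C|f^n(W)|^\beta\qquad\text{whenever } W,f(W),\dots,f^n(W)\subset T_{b''}.
\end{equation}
Throughout, $C$ and $c$ denote positive constants which may change from line to line. In this section they depend only on $f$.

\subsection{Nice intervals}
Call $t\in(0,b]$ \emph{nice} if the orbit of $\partial T_t$ never enters $V=\inte T_t$. Nice values form a closed subset of $(0,b]$ containing $b$. For nice $t$, the components of $\bigcup_{n\ge0}f^{-n}(V)$ are the \emph{landing domains} of $V$. One of them is $V$, and the first landing map sends each of them diffeomorphically onto $V$.

\begin{lemma}\label{nice}
For every $r\in(0,b]$ there is a nice value in $[r,Cr]$.
\end{lemma}

\begin{proof}
Consider the least nice value above $r$. It is enough to reach a contradiction, for small $\epsilon$, from the assumption that $t$ is nice and no value in $[\epsilon t,t)$ is.

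Let $V=\inte T_t$ and $A=\{x\in V:|\psi(x)|\ge\epsilon t\}$. The number $\inf_{n\ge0}|\psi(f^n(x))|$ is zero or nice, so for $x\in A$ it is less than $\epsilon t$. Hence the interval $f(A)$ lies in one landing domain $L$. Let $g:V\to L$ be the inverse of the landing map, so that $R=g^{-1}\circ f$ is the first return map on $A$. If $|\psi(R(x))|=|\psi(x)|$ for some $x\in A$, or if $|\psi\circ R|>|\psi|$ on all of $A$, then some orbit starting in $A$ never enters $V\setminus A$. Therefore $|\psi\circ R|<|\psi|$ on $A$.

Thus $g(T_{t/2})\supset f(A\cap T_{t/2})$, and the Koebe principle gives $|g'|\ge ct^{d-1}$ on $T_{t/2}$. Also $v+(\epsilon t)^d\in g(T_{\epsilon t})$. So $g(T_{2\epsilon t})$ contains the $c\epsilon t^d$-neighborhood of this point, and for small $\epsilon$ it contains $f(T_{2\epsilon t})$. Then $R$ maps $T_{2\epsilon t}$ into itself with $|R'|\le C\epsilon^{d-1}<1$, which gives an attracting cycle.
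\end{proof}

The next statement is the macroscopic Koebe principle of van Strien and Vargas \cite[Theorem B]{vSV}. Their theorem treats the domains contained in $V$, and the others follow by applying the Koebe principle to the landing map of $V$.

\begin{theorem}\label{macro}
For each $\xi>0$ there is $\xi'>0$ with the following property. If $V'\subset V$ are nice intervals and $V'$ is $\xi$-well inside $V$, then each landing domain of $V'$ is $\xi'$-well inside the landing domain of $V$ which contains it.
\end{theorem}

\begin{lemma}\label{relative}
There are $C_1,\gamma>0$ such that the following holds for $C_1u\le r\le b$. If an iterate of $f$ maps an interval $W\subset I$ into $T_u$, and $\dist(W,v)\le r^d$, then $|W|\le C(u/r)^\gamma r^d$.
\end{lemma}

\begin{proof}
By Lemma \ref{nice} there are nice intervals $T_r\supset V_0\supset\dots\supset V_k\supset T_u$, each $1$-well inside the previous one, with $k\ge\max\{1,c\log(r/u)\}$. Let $L_i$ be the landing domain of $V_i$ containing $W$. If $v\in L_0$, then $f^{-1}(L_0)\subset V_0$, and so $v+r^d\notin L_0$. In every case, some point outside $L_0$ lies within $2r^d$ of $W$. Theorem \ref{macro} now gives $|L_1|\le Cr^d$ and $|L_k|\le(1+2\xi')^{1-k}|L_1|$.
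\end{proof}

\subsection{Periodic intervals}
Let $I=T_{b_0}\supset T_{b_1}\supset\cdots$ be the finite or infinite sequence of maximal periodic intervals around $0$, with periods $q_k$ and return maps $f_k=f^{q_k}|T_{b_k}$. Put $a_k=|\psi(f_k(0))|$. An interval $T_u$ is mapped into itself by an iterate of $f$ only if $u\in[a_k,b_k]$ for some $k$. Bounded type means that the sequence is infinite and $q_{k+1}/q_k$ is bounded. We use the following form of the real bounds; see \cite{Su2}, \cite[Ch.~VI]{dMvS} and \cite{vSV}.

\begin{theorem}[Real bounds]\label{realbounds}
The maps $f_k$ are uniformly Lipschitz. If $f$ has bounded type, then $b_{k+1}\ge cb_k$, and the rescaled maps $f_k$ lie in a $C^1$-compact set of smooth unimodal maps whose periodic points are all hyperbolic repelling.
\end{theorem}

It follows that
\begin{equation}\label{gaps}
b_k\le Ca_k\qquad\text{and}\qquad a_k\ge(1+c)\,b_{k+1}.
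\end{equation}
The first inequality holds by Lemma \ref{nice}, because no value in $(a_k,b_k)$ is nice. For the second, let $\alpha$ be the orientation reversing fixed point of $f_k$. It lies between $0$ and $f_k(0)$, and outside $\inte T_{b_{k+1}}$. Since all cycles repel, $0$ lies between $\alpha$ and $f_k^2(0)$. Hence $|\alpha|\le|f_k^2(0)-\alpha|\le C|f_k(0)-\alpha|$.

For $0<t\le b$ define
\[
\Gamma(t)=\sup\{u\le b: f^m(T_u)\subset T_t\text{ for some }m\ge0\},\qquad
\Lambda(t)=\int_t^b \mathbf 1_{\{\Gamma(u)=u\}}\,\frac{du}{u},
\]
and put $\Lambda(t)=0$ for $t>b$. The non-increasing function $\Lambda$ will measure the depth of $T_t$.

\begin{lemma}\label{depth}
We have $\Lambda(\Gamma(t))=\Lambda(t)$, and $\Lambda(e^xt)\ge\Lambda(t)-x$ for $x\ge0$. For $t\le b$,
\[
c\log(1/t)-C\le\Lambda(t)\le\log(b/t).
\]
\end{lemma}

\begin{proof}
If $t\le u<\Gamma(t)$ then $\Gamma(u)>u$, which gives the first claim. The second claim and the upper bound are clear. If $\Gamma(u)>u$, then an iterate maps $T_u$ into itself, so $u\in\bigcup_k[a_k,b_k]$. The lower bound follows from \eqref{gaps}.
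\end{proof}

\subsection{H\"older stable maps}

\begin{proposition}\label{examples}
The map $f$ is H\"older stable if $|Df^n(v)|\to\infty$, and also if $f$ is infinitely renormalizable of bounded type.
\end{proposition}

\begin{proof}
In the first case, Bruin, Rivera-Letelier, Shen and van Strien \cite{BRSS} prove the stronger estimate $|f^{-n}(A)|\le C|A|^\beta$ for all Borel sets $A$ and all $n$.

Suppose $f$ has bounded type. By Ma\~n\'e's theorem \cite[Ch.~III]{dMvS} and compactness, $|Df_k^m|\ge c$ along orbit segments of $f_k$ which avoid $T_{b_{k+1}/2}$. We claim that
\begin{equation}\label{onelevel}
|f_k^m(W)|\ge c|W|
\end{equation}
if $W\subset T_{b_k}$ and none of $W,\dots,f_k^{m-1}(W)$ is contained in $T_{b_{k+1}}$. This is clear if none of them meets $T_{b_{k+1}/2}$. Otherwise the last one which does has length at least $cb_k$, the same is true of its image, and the derivative bound applies from then on.

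Given $J$ and $n$, let $k$ be maximal such that $f^j(J)\subset T_{b_k}$ for some $j\le n$. Let $n'$ be the first time after $n$ with $f^{n'}(J)\subset T_{b_k}$. Applying \eqref{onelevel} at levels $0,\dots,k$ gives $|f^{n'}(J)|\ge c^{k+1}|J|$. On $f^n(J)$, the map $f^{n'-n}$ is a composition of at most $C(k+1)$ of the maps $f_0,\dots,f_k$. Hence $|f^n(J)|\ge c^{k+1}|J|$, with a smaller $c$. On the other hand, \eqref{gaps} and Theorem \ref{macro} give $|J|\le Ce^{-ck}$. The two inequalities together prove the assertion.
\end{proof}

\section{Controlling the expansion of the hyperbolic metric}\label{sec:hyp}

\subsection{Admissible extensions}
We write $z=x+iy$ and $z_j=x_j+iy_j$. Hyperbolic quantities refer to the metric $|dz|/|y|$ on $\C\setminus\R$.

\begin{definition}
Let $M>0$. A $2\pi$-periodic $C^\infty$ function $\Psi$ on $\{|y|\le1\}$ is \emph{$M$-admissible} if $\Psi(\bar z)=\overline{\Psi(z)}$, $\Psi|\R=\psi$, $\bar\partial\Psi$ vanishes to infinite order on $\R$, and $\|\Psi\|_{C^4}\le M$. The associated extension of $f$ is $F=v+\Psi^d$.
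\end{definition}

In this section and the next, $\Psi$ is $M$-admissible and \emph{all constants depend only on $f$ and $M$}. For a small constant $\delta>0$, put
\[
U=\inte T_{b'}\times(-\delta,\delta),\qquad \hat U=\inte T_{b''}\times(-3\delta,3\delta).
\]
Then $\hat U$ contains the hyperbolic $1$-neighborhood of $\overline U\setminus\R$. On $\hat U$ the map $\Psi$ is bi-Lipschitz, $\im\Psi\asymp y$, $|\partial\Psi|\ge c$ and $|\mu_\Psi|\le1/2$.

For non-real $z\in\hat U$, let $\theta=\theta(z)\in(0,\pi/2]$ be the angle between $\Psi(z)$ and the real axis, so that $\theta\asymp|y|/|z|$. If also $F(z)\notin\R$, put
\[
p(z)=\log\frac{d\sin\theta}{|\sin d\theta|},\qquad \omega(z)=p(z)-\tfrac13S\psi(x)\,y^2 .
\]

\begin{lemma}\label{local}
If $\delta$ is small enough, the following hold at all such points $z$.
\begin{enumerate}
\item[(i)] $\omega\asymp p\ge c\theta^2\ge c'y^2$, and $|\omega-p|\le1$.
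\item[(ii)] $DF(z)$ multiplies hyperbolic lengths by factors between $e^{3\omega/4}$ and $e^{9\omega/8}$.
\item[(iii)] If $F(z)$ moves with unit hyperbolic speed, then $\omega(z)$ changes at rate at most $C(1-e^{-\omega(z)})$.
\end{enumerate}
\end{lemma}

\begin{proof}
The power map multiplies hyperbolic lengths by $e^p$. We have $p>0$ and $p=\frac{d^2-1}{6}\theta^2+O(\theta^4)$ as $\theta\to0$, so $p\ge c\theta^2$. By Taylor's formula, $\bar\partial\Psi=O(|y|^3)$ and
\[
\partial\Psi=\psi'+iy\psi''-\tfrac12y^2\psi'''+O(|y|^3),\qquad \im\Psi=y\psi'-\tfrac16y^3\psi'''+O(y^4).
\]
So $D\Psi$ multiplies hyperbolic lengths by $1-\frac13S\psi(x)y^2+O(|y|^3)$, and $DF$ multiplies them by $\exp(\omega+O(|y|^3))$.

In a small fixed neighborhood of $0$, the term $p\ge cy^2/|z|^2$ dominates $y^2$. Outside that neighborhood, $p\asymp y^2$ and $\omega=-\frac13Sf(x)y^2+O(|y|^3)$, because $Sf=S\psi-\frac{d^2-1}{2}(\psi'/\psi)^2$. Since $Sf<0$, this proves (i) and (ii).

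Finally, $|y|\,|\nabla\theta|\le C\sin\theta$ and $|\cos\theta-d\sin\theta\cot d\theta|\le C(e^p-1)$. Hence $|y|\,|\nabla\omega|\le C(e^\omega-1)$. In (iii), the point $z$ moves with hyperbolic speed at most $Ce^{-\omega}$, and the claim follows.
\end{proof}

\subsection{Chains}
A \emph{chain} is an orbit segment $z_0,\dots,z_n$ of $F$ contained in $\hat U\setminus\R$. We define its \emph{expansion} $\tau$ and its \emph{size} $s$ by
\[
\tau=\sum_{j<n}\omega(z_j),\qquad s=|y_0|\,e^{-3\tau/4}\le\tfrac12 .
\]
Removing points from the end of a chain can only increase its size. The next lemma replaces the Koebe distortion theorem. It needs no bound on the dilatation of $F^n$.

\begin{lemma}\label{move}
There is $L\ge1$ with the following property. Let the last point of a chain move with unit hyperbolic speed. Then the chain follows it for as long as it remains in $\hat U$, and
\begin{enumerate}
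\item[(i)] each $z_j$ has hyperbolic speed at most $1$;
\item[(ii)] the Euclidean speed of $z_0$ lies between $s^{3/2}$ and $s$;
\item[(iii)] $\log s$ changes at rate at most $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $F$ is a local diffeomorphism on $\hat U\setminus\{0\}$, and Lemma \ref{local}(ii) gives (i) and (ii). By (i), no point of the chain can reach $\R$. Put $\lambda_j=e^{-3\omega(z_j)/4}$. By Lemma \ref{local}(iii), $\tau$ changes at rate at most
\[
C\sum_{j<n}(1-\lambda_j)\prod_{j<i<n}\lambda_i\le C,
\]
since the sum telescopes. This proves (iii).
\end{proof}

\begin{lemma}\label{room}
If a closed disk $\overline B(z_0,\epsilon)$ and its first $n$ images lie in $U\setminus\R$, then the chain $z_0,\dots,F^n(z_0)$ has size at least $\epsilon^C$.
\end{lemma}

\begin{proof}
The map $F$ is injective on each component of $\hat U\setminus F^{-1}(\R)$. So $F^n$ maps the disk diffeomorphically onto a compact subset $X$ of a half-plane. Regard $s$ as a function on $X$. By Lemma \ref{move}(ii), the integral of $s^3$ over $X$ with respect to hyperbolic area is at most $\pi\epsilon^2$. In polar coordinates about $F^n(z_0)$, we find a geodesic segment from this point to $\partial X$ along which $\int s^3\sinh r\,dr\le1$. Its preimage has length at least $\epsilon$. Split the segment at $r=R\ge1$. Lemma \ref{move}(iii) and H\"older's inequality give
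\[
\epsilon\le\int s\,dr\le s(0)\,e^{LR}+\Big(\int_R^\infty\frac{dr}{\sqrt{\sinh r}}\Big)^{2/3}\le s(0)\,e^{LR}+Ce^{-R/3}.
\]
It remains to choose $R$ so that the last term equals $\epsilon/2$.
\end{proof}

\subsection{Poincar\'e lenses}
For an interval $W=[w_-,w_+]$ let $h_W(x)=(x-w_-)(w_+-x)/|W|$. For $0<\kappa\le2$, let $D_\kappa(W)$ be the union, over $x\in W$, of the two closed disks of diameter $\kappa h_W(x)$ tangent to $\R$ at $x$. This set is invariant under the M\"obius maps preserving $W$, so it is the usual Poincar\'e lens. It is convex, it has height $\kappa|W|/4$, and $D_2(W)$ is the round disk with diameter $W$. The following is a variant of a lemma in \cite{GSS2}.

\begin{lemma}\label{lens}
Let $W\subset\inte T_{b''}$ lie on one side of $0$, with $\kappa|W|<\delta$. Then the corresponding inverse branch $G(w)=\Psi^{-1}(\pm(w-v)^{1/d})$ maps $D_\kappa(f(W))$ into $D_\kappa(W)$.
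\end{lemma}

\begin{proof}
Let $x\in\inte W$ and $h=\kappa h_{f(W)}(f(x))$. Since $Sf<0$, we have $h\le\kappa|f'(x)|h_W(x)$. The upper open disk of diameter $h$ tangent to $\R$ at $f(x)$ is the increasing union, as $t\to0$, of the hyperbolic balls with center $f(x)+it$ and radius $\log(h/t)$. The balls of the same radii centered at $G(f(x)+it)=x\pm it/|f'(x)|+O(t^2)$ converge to a disk of diameter $h/|f'(x)|$ tangent to $\R$ at $x$. For small $t$ they lie in $\hat U$. As $F$ expands the hyperbolic metric, path lifting shows that $G$ maps the former balls into the latter. The lemma follows by symmetry and continuity.
\end{proof}

\section{Escape and porosity}\label{sec:holes}

From now on $f$ is H\"older stable.

\begin{definition}
A disk of radius $\epsilon$ is a \emph{hole} if for each of its points $z$ there is $0\le j\le1/\epsilon$ with $F^j(z)\notin U$.
\end{definition}

A disk contained in a hole is a hole, and so is the mirror image of a hole. The goal of this section is the following result.

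\begin{theorem}\label{porosity}
There is $C_*=C_*(f,M)$ such that every disk of radius $\rho\le1/2$ contains a hole of radius $\rho^{C_*}$.
\end{theorem}

\subsection{Chains stay away from the real line}
We first prove a complex form of H\"older stability. As in the work of Lyubich and Yampolsky \cite{LyY}, a backward orbit is compared with a backward orbit of real intervals, and the comparison is restarted when it breaks down near the critical point.

\begin{proposition}\label{heights}
A chain $z_0,\dots,z_n$ in $\overline U$ of size $s$ satisfies $|y_n|\ge s^C$ and $n\le s^{-C}$.
\end{proposition}

\begin{proof}
Put $\eta=|y_n|$. We shall prove that
\begin{equation}\label{cHS}
|y_0|\le Ce^{C\tau}\eta^{c}.
\end{equation}
This gives $\eta\ge s^C$. Applied to initial segments, it gives $|y_j|\ge s^C$ for all $j$. Then $cns^{2C}\le\tau\le\frac43\log(1/s)$, which bounds $n$. In proving \eqref{cHS} we may assume that $\eta$ is small. We proceed in steps.

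\smallskip
(i) We construct intervals $W_j$ with $z_j\in D_2(W_j)$, starting from $W_n=[x_n-\eta,x_n+\eta]$. Suppose $W_j$ is given. Write $\theta$ and $\omega$ for the values at $z_{j-1}$, and put $r=|\Psi(z_{j-1})|$. Thus $z_j-v=r^de^{\pm id\theta}$. Let $\theta_0=\pi/(4d)$.

Call the step \emph{regular} if $\theta\le\theta_0$ and $v\notin W_j$. Then $W_j$ lies to the right of $v$, and $z_{j-1}=G(z_j)$ for one of the two branches in Lemma \ref{lens}. Let $W_{j-1}$ be the corresponding preimage of $W_j$.

Otherwise call the step \emph{singular}, and put $W_{j-1}=T_t$ with $t=r(1+C_0\theta^2)$. Since $|y_{j-1}|\le C\theta r$, we have $|\psi(x_{j-1})|\le r(1+C\theta^2)$. So, if the constant $C_0$ is large, the product of the distances from $x_{j-1}$ to the endpoints of $T_t$ exceeds $y_{j-1}^2$. This means that $z_{j-1}\in D_2(T_t)$.

We stop the construction if $t$ exceeds a small constant $t_0$. Until then, \eqref{HS} makes all the intervals short enough for Lemma \ref{lens} to apply.

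\smallskip
(ii) At the first singular step, $|W_j|\le C\eta^\beta$ by \eqref{HS}. If $\theta\le\theta_0$, then $v\in W_j$ and $r^d\le|W_j|$. If $\theta>\theta_0$, then
\begin{equation}\label{steep}
r^d=\frac{|y_j|}{|\sin d\theta|}\le Ce^{\omega}|W_j| .
\end{equation}
In both cases $t\le Ce^{\omega}\eta^{\beta/d}$. Hence $\Lambda(t)\ge c\log(1/\eta)-C\omega-C$.

\smallskip
(iii) Consider a later singular step, and let $T_u$ be the interval chosen at the previous one. An iterate of $f$ maps $W_j$ onto $T_u$. We claim that $t\le e^{C\omega}\,\Gamma(u)$.

If $\theta\le\theta_0$, then $v\in W_j$, and $f^{-1}(W_j)=T_{u'}$ with $u'\le\Gamma(u)$. Since $x_j\in W_j$, we get $r^d\cos d\theta\le\Gamma(u)^d$. The claim follows from $\theta^2\le C\omega$.

If $\theta>\theta_0$, then $\omega\ge c$ and $r\le C\delta\le b$. The claim is clear when $r\le C_1u$. Otherwise Lemma \ref{relative} applies to $W_j$, and together with \eqref{steep} it gives $(r/u)^\gamma\le Ce^\omega$. Again the claim follows.

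By Lemma \ref{depth}, we conclude that $\Lambda(t)\ge\Lambda(u)-C\omega$.

\smallskip
(iv) If no step is singular, then $|y_0|\le|W_0|\le C\eta^\beta$. Otherwise, by (ii) and (iii), the last value of $t$ satisfies $\Lambda(t)\ge c\log(1/\eta)-C\tau-C$. If $t>t_0$, the left-hand side is bounded, and \eqref{cHS} follows. If $t\le t_0$, the construction reaches $W_0$, and
\[
|y_0|\le|W_0|\le Ct^\beta\le Ce^{-\beta\Lambda(t)},
\]
which again gives \eqref{cHS}.
\end{proof}

\subsection{Finding holes}

\begin{lemma}\label{pull}
Let $z_0,\dots,z_n$ be a chain in $\overline U$ of size $s$, and let $\rho\le1/2$. If $B(z_n,\rho|y_n|/2)$ contains a hole of radius $\epsilon$, then $B(z_0,\rho)$ contains a hole of radius $(s\epsilon)^C$.
\end{lemma}

\begin{proof}
The first disk lies within hyperbolic distance $\rho$ of $z_n$. By Lemma \ref{move}, the branch of $F^{-n}$ along the chain is defined on it, maps it into $B(z_0,\rho)$, and multiplies Euclidean lengths by at least $cs^{3/2}$. So the preimage of the hole contains a disk of radius $cs^{3/2}\epsilon$. Its points leave $U$ within $n+1/\epsilon$ steps, and $n\le s^{-C}$ by Proposition \ref{heights}.
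\end{proof}

\begin{lemma}\label{realholes}
The conclusion of Theorem \ref{porosity} holds for disks centered outside $U\setminus\R$.
\end{lemma}

\begin{proof}
A disk centered outside the convex set $U$ contains a disk of half the radius which misses $U$, and this is a hole. So consider $B(x,\rho)$ with $x\in\R$ and $\rho$ small. Choose an interval $J\subset B(x,\rho/2)$ of length $\rho/4$ which is either disjoint from $I$ or contained in $I$.

In the first case, the midpoint of $J$ reaches a definite distance from $U$ within $C\log(1/\rho)$ steps. As $F$ is Lipschitz, it is the center of a hole of radius $\rho^C$. Assume from now on that $J\subset I$.

\smallskip
(i) Let $J_n=f^n(J)$. By H\"older stability, $|J_n|\ge\rho^C$ for all $n$. Each $J_n$ contains an interval, lying on one side of $0$, which $f$ maps homeomorphically onto $J_{n+1}$. Composing the inverses gives branches $g_n:J_n\to J$ of $f^{-n}$. The intervals $g_n(J_n)$ are nested. Their lengths tend to zero, because $f$ has neither wandering intervals nor non-repelling cycles.

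Fix $\kappa$ with $\kappa|I|<\delta$, and let $w_n$ be the highest point of $D_\kappa(J_n)$. By Lemma \ref{lens}, $w_n$ is the last point of a chain in $U$ which starts in $D_\kappa(g_n(J_n))$. Let $s_n$ be its size. Then $s_0=\kappa|J|/4$ and $s_n\to0$.

\smallskip
(ii) We claim that $s_{n+1}\ge cs_n$. Let $w\in D_\kappa(J_n)$ be the point preceding $w_{n+1}$ in its chain. Since the critical point has order $d$, we have $|w|^{d-1}|J_n|\le C|J_{n+1}|$. By the definition of $p$,
\[
e^{p(w)}=\frac{d\,|\im\Psi(w)|\,|\Psi(w)|^{d-1}}{\im w_{n+1}}\le C\,\frac{|\im w|}{|J_n|}.
\]
As $p>0$, this shows both that $|\im w|\ge c|J_n|$ and that $\omega(w)\le C$. So $w$ or $\bar w$ is joined to $w_n$ by a segment in $D_\kappa(J_n)$ of bounded hyperbolic length. The claim follows from Lemma \ref{move}(iii).

\smallskip
(iii) Choose $C_2$ with $\im w_n\ge\rho^{C_2}$ for all $n$, and put $A=C_2L+4$. By (i) and (ii), there is $n$ with $c\rho^A\le s_n\le\rho^A$. Move the last point of this chain vertically upwards until some point of the chain reaches $\partial U$. This takes hyperbolic time at most $C_2\log(1/\rho)$. By Lemma \ref{move}, the first point moves by at most $\rho^{A-C_2L}=\rho^4$, and the size stays above $c\rho^{A+C_2L}$.

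Cut the resulting chain at a point of $\partial U$. We obtain a chain in $\overline U$, of size at least $\rho^C$, which starts in $B(x,3\rho/4)$ and ends outside $U$. By Proposition \ref{heights}, its last point has distance at least $\rho^C$ from $\R$. Lemma \ref{pull}, applied with $\rho/4$, gives the required hole.
\end{proof}

\begin{proof}[Proof of Theorem \ref{porosity}]
Let the disk be $B(\zeta,\rho)$. By Lemma \ref{realholes} we may assume that $B(\zeta,\rho/2)\subset U\setminus\R$. Let $r_m$ be the largest $r\in[0,\rho/2]$ such that the open disk $B(\zeta,r)$ and its first $m$ images lie in $U\setminus\R$. Then $r_0=\rho/2$. If $r_m>\rho/4$, then $m\le\rho^{-C}$, by Lemma \ref{room} and Proposition \ref{heights}. Hence there is $m\ge1$ with $r_{m-1}-r_m\ge\rho^C$.

Choose $z_0$ with $|z_0-\zeta|=r_m$ and $z_m=F^m(z_0)\notin U\setminus\R$. By Lemma \ref{room}, the chain $z_0,\dots,z_{m-1}$ has size at least $\rho^C$. By Proposition \ref{heights}, $\eta=|y_{m-1}|\ge\rho^C$.

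On $B(z_{m-1},\rho\eta/4)$, the map $F$ multiplies Euclidean lengths by factors between $c\eta^{d-1}$ and $C$. So a branch of $F^{-1}$ maps $B(z_m,c\rho\eta^d)$ into this disk. By Lemma \ref{realholes}, $B(z_m,c\rho\eta^d)$ contains a hole of radius $\rho^C$. Therefore so does $B(z_{m-1},\rho\eta/4)$, with a larger $C$. Now apply Lemma \ref{pull} with $\rho/2$.
\end{proof}

\section{Moving the dilatation into the holes}\label{sec:series}

\subsection{Series of simple fractions}

\begin{proposition}\label{transfer}
There are constants $M_k$, $L_k$ $(k\ge0)$ and a symmetric open rectangle $\Omega\supset I$ with the following property. Let $\mathcal A$ be the set of $M_4$-admissible $\Psi$ with $\|\Psi\|_{C^k}\le M_k$ for all $k$. Then $\mathcal A$ is non-empty, and for each $\Psi\in\mathcal A$, with associated map $F$, there is $\Phi\in\mathcal A$ such that
\begin{equation}\label{decay}
|\bar\partial\Phi(z)|\le L_k\,m^{-k}\quad\text{for all $k\ge0$ and $m\ge1$, whenever } z,\dots,F^{m-1}(z)\in\Omega .
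\end{equation}
\end{proposition}

\begin{proof}
Fix a smooth function $\chi:[0,\infty)\to[0,1]$, equal to $1$ on $[0,\frac12]$ and to $0$ on $[\frac34,\infty)$. We write the Fourier series of a real periodic function as $u=u_0+\sum_{n\ge1}2\re(u_ne^{-inx})$. In steps (i) and (ii), the constants $C_k$ are absolute.

\smallskip
(i) Let $K(z)=(1-e^{-iz})^{-1}$. Expanding $K$ in a geometric series gives
\[
e^{-inx}=\frac1{2\pi}\int_{-\pi}^{\pi}e^{-in\zeta}K(x-\zeta)\,dt,\qquad \zeta=t+i/n,\quad x\in\R .
\]
For $n\ge2$ put $N=n^{10}$ and $\zeta_{n,j}=-\pi+2\pi j/N+i/n$, $1\le j\le N$. Let $w_{n,j}$ be \emph{any} points with $|w_{n,j}-\zeta_{n,j}|\le1/N$, and set
\[
R_n(x)=\frac1N\sum_{j=1}^Ne^{-in\zeta_{n,j}}K(x-w_{n,j})-e^{-inx}.
\]
At distance at least $1/(2n)$ from $\R$, the $k$-th derivative of $K$ is at most $C_kn^{k+1}$. Comparing the sum with the integral, we get $\|R_n\|_{C^k(\R)}\le C_kn^{k+2}/N=C_kn^{k-8}$.

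\smallskip
(ii) Given $n_0\ge2$, let $\mathcal Ru=\sum_{n\ge n_0}2\re(u_nR_n)$. Since $|u_n|\le n^{-k}\|u\|_{C^k}$, we have
\[
\|\mathcal Ru\|_{C^{k+1}}\le C_kn_0^{-1}\|u\|_{C^k}.
\]
If $n_0$ exceeds an absolute constant, then $\mathcal R$ has norm at most $1/2$ on $C^0$, and the equation $u+\mathcal Ru=\psi$ has a continuous solution. By induction on $k$, this solution is smooth and $\|u\|_{C^k}\le B_k$. The constants $B_k\ge\|\psi\|_{C^k}$ depend only on $\psi$, and not on $n_0$ or on the points $w_{n,j}$.

\smallskip
(iii) Let $E_n^0(z)=e^{-inz}\chi(n|y|)$, so that $\|E_n^0\|_{C^k}\le C_kn^k$. There are constants $A_k$, depending only on $\psi$, such that
\[
|u_0|+2\sum_{n\ge1}|u_n|\,\|E_n^0\|_{C^k}\le A_k
\]
for every $u$ satisfying all the bounds $\|u\|_{C^l}\le B_l$. Put $M_4=A_4+1$. Let $U$ and $C_*$ be the rectangle and the exponent which correspond to $M=M_4$, and let $\epsilon_n=n^{-10C_*}$.

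\smallskip
(iv) Let $\Psi$ be $M_4$-admissible. By Theorem \ref{porosity}, we can choose the points $w_{n,j}$ so that each disk $B(w_{n,j},\epsilon_n)$ is a hole contained in $B(\zeta_{n,j},1/N)$. Put $E_n=E_n^0$ for $n<n_0$. For $n\ge n_0$ put
\[
E_n(z)=\frac1N\sum_{j=1}^Ne^{-in\zeta_{n,j}}K(z-w_{n,j})\Big(1-\chi\Big(\frac{|z-w_{n,j}|}{\epsilon_n}\Big)\Big),
\]
where distances are taken modulo $2\pi$. This function is smooth, $\|E_n\|_{C^k}\le C_k\epsilon_n^{-k-1}$, and it is holomorphic outside the chosen holes and their translates. The translates do not meet $U$. With $u$ as in (ii), define
\[
\Phi(z)=u_0+\sum_{n\ge1}\Big(u_nE_n(z)+\overline{u_nE_n(\bar z)}\Big).
\]
The coefficients $u_n$ decay faster than every power of $n$, uniformly in all choices. So the series converges in $C^\infty$, with bounds independent of $\Psi$. Fix $n_0$ so large that the terms with $n\ge n_0$ contribute at most $1$ to the $C^4$ norm. Then $\|\Phi\|_{C^4}\le M_4$. For $k\ne4$, let $M_k\ge A_k$ be a uniform bound for $\|\Phi\|_{C^k}$.

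On $\R$ we have $\Phi=u+\mathcal Ru=\psi$. Every term of the series is holomorphic near $\R$, so $\bar\partial\Phi$ vanishes there to infinite order. Thus $\Phi\in\mathcal A$. The same series with $\psi$ in place of $u$ and $E_n^0$ in place of $E_n$ shows that $\mathcal A$ is non-empty.

\smallskip
(v) Let $\Omega=U\cap\{|y|<1/(2n_0)\}$. The terms with $n<n_0$ are holomorphic on $\Omega$. If $z,\dots,F^{m-1}(z)\in\Omega$, then $z$ can lie in a hole of radius $\epsilon_n$ only if $\epsilon_n\le1/m$. Hence
\[
|\bar\partial\Phi(z)|\le C\sum_{\epsilon_n\le1/m}|u_n|\,\epsilon_n^{-2}\le Cm^{-k}\sum_{n\ge1}|u_n|\,\epsilon_n^{-k-2}\le L_km^{-k}.\qedhere
\]
\end{proof}

\subsection{A fixed point}

\begin{theorem}\label{fixed}
There is $\Psi\in\mathcal A$ for which \eqref{decay} holds with $\Phi=\Psi$.
\end{theorem}

\begin{proof}
The set $\mathcal A$ is convex, and it is compact in the $C^\infty$ topology. For $\Psi\in\mathcal A$, let $\mathcal S(\Psi)$ be the set of all $\Phi\in\mathcal A$ satisfying \eqref{decay}. It is convex, and it is non-empty by Proposition \ref{transfer}.

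The graph of $\mathcal S$ is closed. Indeed, let $\Psi_i\to\Psi$ and $\Phi_i\to\Phi$, with $\Phi_i\in\mathcal S(\Psi_i)$. If $z,\dots,F^{m-1}(z)$ lie in the open set $\Omega$, the same is true of the $F_i$-orbit of $z$ for large $i$. So \eqref{decay} passes to the limit.

By the Kakutani-Fan-Glicksberg theorem \cite{Fan,Gl}, a correspondence with closed graph and non-empty convex values on a non-empty compact convex subset of a locally convex space has a fixed point. Thus $\Psi\in\mathcal S(\Psi)$ for some $\Psi$.
\end{proof}

\section{Quasiconformal conjugacy to polynomials and deformations}\label{sec:final}

\begin{proof}[Proof of the Main Theorem]
Take $\Psi$ from Theorem \ref{fixed}, and let $F=v+\Psi^d$ on $\Omega$.

\smallskip
\noindent\textit{(1).} We have $|\mu_F|=|\mu_\Psi|\le C|\bar\partial\Psi|$. The bound in terms of $m$ is \eqref{decay}. The bound in terms of $\im z$ holds because $\bar\partial\Psi$ vanishes to infinite order on $\R$.

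\smallskip
\noindent\textit{(2).} Let $z_0,\dots,z_{n-1}$ be an orbit segment in $\Omega\cap\{|y|\le t\}$, where $t\le1$. By (1), $|\mu_F(z_j)|\le C_{k+2}\,t^k(n-j)^{-2}$. Since $|\mu_F|\le1/2$, the dilatation of $F^n$ at $z_0$ satisfies
\begin{equation}\label{uac}
K_{F^n}(z_0)\le\prod_{j<n}\frac{1+|\mu_F(z_j)|}{1-|\mu_F(z_j)|}\le1+C_k'\,t^k ,
\end{equation}
with $C_k'$ independent of $n$.

\smallskip
\noindent\textit{(3).} Put $\nu=0$ on $\mathcal K_F$ and outside $\Omega$. If the orbit of $z\in\Omega$ first leaves $\Omega$ at time $m$, put $\nu(z)=\mu_{F^m}(z)$. This Beltrami coefficient is real-symmetric, and $\|\nu\|_\infty<1$ by (2). We have $F^*\nu=\nu$ almost everywhere on $\Omega$: on escaping points by construction, and on $\mathcal K_F$ because $\mu_F=0$ there. By the MRMT \cite{AIM}, there is a quasiconformal homeomorphism $H$ fixing $0$ and $1$ with $\mu_H=\nu$. It is real-symmetric. The map $g=H\circ F\circ H^{-1}$ is quasiregular with zero dilatation, hence holomorphic.

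\smallskip
\noindent\textit{(4).} On $H(I)$, the map $g$ is real analytic, unimodal and infinitely renormalizable, with a critical point of order $d$. By the complex bounds for such maps \cite{LvS,CvST}, each sufficiently deep renormalization extends to a real-symmetric polynomial-like map $g^{q_n}:U_n'\to V_n'$ of degree $d$, and the intermediate images of $U_n'$ lie in any prescribed neighborhood of $H(I)$. By \cite{DH}, this map is hybrid equivalent to a real polynomial $z^d+c$.

Put $U_n=H^{-1}(U_n')$ and $V_n=H^{-1}(V_n')$. Then $F^{q_n}:U_n\to V_n$ is a $C^\infty$ AHPL-map of every order. Its filled Julia set is contained in $\mathcal K_F$, where $\bar\partial H=0$ almost everywhere. Composing $H$ with the straightening map gives the required hybrid equivalence.
\end{proof}

We close with two consequences.

\begin{corollary}\label{julia}
Let $G=F^{q_n}:U_n\to V_n$ be as in part (4) of the Main Theorem. Then the following hold.
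\begin{enumerate}
\item The filled Julia set of $G$ is locally connected and has empty interior, and periodic points are dense in it. In particular, $G$ has no wandering domains.
\item The Julia set of $G$ carries no measurable invariant line field.
\item It has zero area if and only if the Julia set of the polynomial does.
\end{enumerate}
\end{corollary}

\begin{proof}
For infinitely renormalizable real polynomials $z^d+c$, assertion (1) follows from \cite{Su1,LvS} and assertion (2) from \cite{McM1,LvS2}. A hybrid equivalence is a homeomorphism which preserves null sets and is conformal at almost every point of the Julia set. So it carries these properties over to $G$, and it also gives (3).
\end{proof}

\begin{corollary}\label{deform}
Let $F$ be as in the Main Theorem and $g=H\circ F\circ H^{-1}$. There is a holomorphic motion $H_\lambda$ of $\C$, defined for $\lambda$ in a neighborhood of the closed unit disk, such that the maps $F_\lambda=H_\lambda\circ g\circ H_\lambda^{-1}$ satisfy $F_0=g$ and $F_1=F$. For each real $\lambda\in[-1,1]$, the map $F_\lambda$ is asymptotically holomorphic of every order, and its real restriction is a $C^\infty$ map with a single critical point, of order $d$.
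\end{corollary}

\begin{proof}
Let $\sigma$ be the Beltrami coefficient of $H^{-1}$, and let $H_\lambda$ fix $0$ and $1$ and have Beltrami coefficient $\lambda\sigma$. Then $|\mu_{F_\lambda}(H_\lambda(w))|$ is the pseudo-hyperbolic distance in the unit disk between $\lambda\sigma(w)$ and $\lambda g^*\sigma(w)$. For $|\lambda|\le1$, the Schwarz lemma bounds it by $|\mu_F(H_1(w))|$.

For real $\lambda$, the map $H_1\circ H_\lambda^{-1}$ is locally H\"older and preserves $\R$. So $\mu_{F_\lambda}=O(|y|^k)$ for all $k$. Near the real interval we can write $F_\lambda=v_\lambda+\Psi_\lambda^d$, where $\Psi_\lambda$ is a real-symmetric quasiconformal homeomorphism with the same Beltrami coefficient. Such a homeomorphism restricts to a $C^\infty$ diffeomorphism on the real line \cite{AH,Dyn}.
\end{proof}

\end{document}
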